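# A Short Proof of the Minimax Optimality of Split Nearest-Neighbor Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryu and Kim showed that averaging fixed-$k$ nearest neighbor (NN) estimates over $M$ disjoint data splits is minimax optimal up to logarithmic factors. This paper gives a short proof. The $M$ estimates are i.i.d., and a symmetry argument bounds their common bias, so the classification theorem follows from one application of Hoeffding's inequality. The proof removes the logarithmic factors from the bounds on excess risk, classification instability, and $L_2$ regression error, which answers a question of Ryu and Kim. We also show that their sup-norm bound is false in general metric spaces, and we prove two corrected forms of it.

**Keywords:** nearest neighbors, data splitting, classification, regression, minimax rates.

## 1. Introduction

The $k$-NN rule is among the oldest nonparametric methods (Cover and Hart, 1967), and it attains minimax rates when $k$ grows polynomially with the sample size (Chaudhuri and Dasgupta, 2014). For large data it is more convenient to split the sample into $M$ groups and search each group for a few neighbors.

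Qiao et al. (2019) proved that such a scheme is rate optimal if $k$ still tends to infinity. Ryu and Kim (2022) showed that a fixed $k$ suffices, up to logarithmic factors. They compare the rule with an auxiliary one that discards the splits whose neighbors are far away, and they ask whether the resulting logarithms are necessary.

In this paper, we analyze the rule directly. We obtain their main classification theorem in full (Theorem 2) and their $L_2$ regression bound (Theorem 1(a)), under the same or weaker hypotheses and without the logarithms. The entire classification proof consists of Appendices A and C, and Hoeffding's inequality is its only concentration tool. Their density estimation rate also has a short direct proof (Theorem 4).

We do not prove the sup-norm clause of their regression theorem as printed, because it is false in that generality (Proposition 3). We prove it under a different VC hypothesis, which holds in Euclidean space with the same parameter. Under the original hypothesis, we prove it with a higher power of the logarithm.

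**Organization.** Section 2 explains the idea. Sections 3 and 4 state the results, and Section 5 credits earlier work. The proofs are in the appendices.

## 2. Overview: Averaging Before Bounding

The usual analysis of the $k$-NN rule shows that, with high probability, the neighbors of a query lie in a ball of mass $O(k/n)$, where $n$ is the sample size. For fixed $k$, this fails with constant probability. To make it hold on all but a fraction $\tau$ of the splits, one must enlarge the mass by a factor of order $\log(1/\tau)$.

There is no need to locate the neighbors in individual splits. At a fixed query, the estimate is an average of $M$ i.i.d. variables, so for bounded labels it lies within about $M^{-1/2}$ of its mean. That mean is the expectation of a single $k$-NN estimate, and its bias is controlled by the *expected* mass of the neighbor ball. By symmetry, this expected mass is at most $(k+1)/n$, even for $k=1$.

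## 3. Regression and Classification

Let $(\mathcal X,\rho)$ be a separable metric space. Let $(X,Y)$ be a random pair with $X\sim\mu$ and $\eta(x)=\mathbb E[Y\mid X=x]$. Write
$$\mathbb B^o(x,r)=\{z:\rho(x,z)<r\},\qquad \mathbb B(x,r)=\{z:\rho(x,z)\le r\}.$$
Queries range over $\operatorname{supp}(\mu)$, which has full measure.

The data are $N=Mn$ independent copies of $(X,Y)$, divided into splits $\mathcal D_1,\dots,\mathcal D_M$ of size $n$. Throughout, $1\le k\le n$. Distance ties are broken in favor of the smaller index, as in Chaudhuri and Dasgupta (2014).

### 3.1 Regression

#### 3.1.1 The $(k,M)$-NN Regression Rule

Let $\eta_k(x;\mathcal D)$ be the average label of the $k$ points of $\mathcal D$ nearest to $x$. The rule is
$$\eta_{k,M}(x)=\frac1M\sum_{m=1}^M\eta_k(x;\mathcal D_m).$$
We write $\|\cdot\|_2$ for the $L_2(\mu)$ norm. The norm $\|\cdot\|_\infty$ is taken over $\operatorname{supp}(\mu)$, since the distribution does not determine $\eta$ elsewhere. As usual, such suprema are assumed measurable.

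#### 3.1.2 Performance Guarantees

**Assumption 1 (Homogeneity).** For some $C_d,d>0$, we have $\mu(\mathbb B^o(x,r))\ge\min\{C_dr^d,1\}$ for all $x\in\operatorname{supp}(\mu)$ and $r>0$.

**Assumption 2 (Hölder continuity).** For some $\alpha_H\in(0,1]$ and $A>0$, we have $|\eta(x)-\eta(z)|\le A\rho(x,z)^{\alpha_H}$ for all $x,z$.

The *comparison sets* of $\mathcal X$ are the sets $\{(z,z'):\rho(x,z)\le\rho(x,z')\}\subseteq\mathcal X^2$, for $x\in\mathcal X$.

**Theorem 1 (Regression).** *Under Assumptions 1 and 2, put*
$$b_H=A\left(\frac{(k+\lceil2\alpha_H/d\rceil)M}{C_dN}\right)^{\alpha_H/d}.$$

*(a) If $\operatorname{Var}(Y\mid X)\le v$, then*
$$\mathbb E\|\eta_{k,M}-\eta\|_2\le b_H+\sqrt{\frac{v}{kM}}.$$

*(b) Suppose that $Y$ lies in an interval of length $l_Y$, and let $N\ge2$, $\mathcal V\ge1$, and $\delta\in(0,1)$. With probability at least $1-\delta$,*
$$\|\eta_{k,M}-\eta\|_\infty\le b_H+Cl_Y\,\frac{\Lambda+\sqrt{\log(1/\delta)}}{\sqrt M},$$
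*where $C$ is an absolute constant and*

- *(i) $\Lambda=\sqrt{\mathcal V\log N}$ if the comparison sets have VC dimension at most $\mathcal V$;*
- *(ii) $\Lambda=\sqrt{k\mathcal V}\,(\log N)^2$ if the closed balls have VC dimension at most $\mathcal V$.*

Part (a) is the $L_2$ bound of Ryu and Kim (2022, Section 3.1.2) with both logarithms deleted. For fixed $k$ and $M\asymp N^{2\alpha_H/(2\alpha_H+d)}$, it gives the minimax rate $N^{-\alpha_H/(2\alpha_H+d)}$. We return to part (b) in Section 3.3.2.

### 3.2 Classification

#### 3.2.1 The $(k,M)$-NN Classification Rule

Now let $Y\in\{0,1\}$. The classifier is $g_{k,M}=\mathbf 1\{\eta_{k,M}\ge1/2\}$, and the Bayes classifier is $g^*=\mathbf 1\{\eta\ge1/2\}$. Put $R(g)=\mathbb P(g(X)\ne Y)$ and $R^*=R(g^*)$. The classification instability (Sun et al., 2016) is
$$\mathrm{CIS}_N(g_{k,M})=\mathbb E\,\mu\{g_{k,M}\ne g'_{k,M}\},$$
where $g'_{k,M}$ is trained on an independent copy of the data.

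#### 3.2.2 Performance Guarantees

Let $\eta(S)$ be the $\mu$-average of $\eta$ over a set $S$, and let $\Delta(x)=|\eta(x)-1/2|$.

**Assumption 3 (Smoothness).** For some $\alpha\in(0,1]$ and $A>0$, we have $|\eta(\mathbb B(x,r))-\eta(x)|\le A\mu(\mathbb B^o(x,r))^\alpha$ for all $x\in\operatorname{supp}(\mu)$ and $r>0$.

**Assumption 4 (Margin).** For some $\beta\ge0$ and $B>0$, we have $\mu\{\Delta\le t\}\le Bt^\beta$ for $0<t\le1/2$. Since $\Delta\le1/2$, the bound then holds for all $t>0$.

**Theorem 2 (Classification).** *Under Assumptions 3 and 4, put $b=A((k+1)M/N)^\alpha$ and $c_s=1+\Gamma(1+s/2)$.*

*(a) For every $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$\mu\{g_{k,M}\ne g^*\}\le\delta+B\left(b+\sqrt{\frac{\log(1/\delta)}M}\right)^{\beta}.$$

*(b) We have*
$$\mathbb ER(g_{k,M})-R^*\le2Bc_{\beta+1}\bigl(b+M^{-1/2}\bigr)^{\beta+1},\qquad \mathrm{CIS}_N(g_{k,M})\le2Bc_\beta\bigl(b+M^{-1/2}\bigr)^\beta.$$

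To recover the theorem of Ryu and Kim (2022, Section 3.2.2), let $C_o=A((k+1)M_o)^\alpha+M_o^{-1/2}$. Their choice $M=M_oN^{\frac{2\alpha}{2\alpha+1}}(\log\frac1\delta)^{\frac1{2\alpha+1}}$ turns the bound in (a) into
$$\delta+BC_o^\beta\left(\frac{\log(1/\delta)}N\right)^{\frac{\alpha\beta}{2\alpha+1}}.$$
Their choice $M=M_oN^{\frac{2\alpha}{2\alpha+1}}$ in (b) gives $b+M^{-1/2}=C_oN^{-\frac\alpha{2\alpha+1}}$, and hence
$$\mathbb ER(g_{k,M})-R^*=O\bigl(N^{-\frac{\alpha(\beta+1)}{2\alpha+1}}\bigr),\qquad \mathrm{CIS}_N(g_{k,M})=O\bigl(N^{-\frac{\alpha\beta}{2\alpha+1}}\bigr).$$
These are their three bounds without the powers of $\log N$. Their lower bound on the split size is reduced to $n\ge k$.

### 3.3 Discussion

#### 3.3.1 Comparison to the Original Proof

The original classification proof uses a distance-selective rule, a Chernoff bound within each split, and a second Chernoff bound across splits. It also needs a conditional Hoeffding bound for the selected labels, a comparison between the two rules, effective boundaries, and dyadic peeling. Here two short lemmas bound a deterministic bias, and Hoeffding's inequality is applied without conditioning. Distance ties, which the original proof sets aside, are covered by the same argument.

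#### 3.3.2 The Sup-Norm Bound

Part (b) of the original regression theorem assumes a doubling and homogeneous measure, Hölder continuity, bounded labels, and balls of VC dimension $\mathcal V$. For $\kappa\in(0,1)$ and $M\ge\frac{2\log(1/\delta)}{\kappa^2(1-\kappa)}$, it asserts that with probability at least $1-\delta$,
$$\|\eta_{k,M}-\eta\|_\infty\le C_2\left\{\left(\frac MN\Bigl(2\mathcal V\log\frac NM+\log\frac{(1-\kappa)M}{\log(1/\delta)}\Bigr)\right)^{\alpha_H/d}+\sqrt{\frac{\log(N/\delta)}{(1-\kappa)M}}\right\}.\tag{1}$$
Its proof counts the possible sets of selected neighbors as if one ball cut them out. They are in fact cut out by $M$ balls of different radii, and this makes a difference.

**Proposition 3.** *There is a metric space with a fully supported distribution satisfying all of these hypotheses, with $\alpha_H=1$, $d=5$, and $\mathcal V\le6$, for which the following holds. For some $c>0$, if $N=M^4$ and $M\to\infty$ through powers of two, then*
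$$\mathbb P\left(\|\eta_{1,M}-\eta\|_\infty\ge cM^{-1/2}(\log M)^{3/4}\right)\to1.$$

For $\delta=\kappa=1/2$, the right side of (1) in this example is $O(M^{-1/2}(\log M)^{1/2})$. Thus (1) fails for every constant $C_2$.

Theorem 1(b) gives two repairs. Case (i) implies (1), because the condition on $M$ makes the inner sum of logarithms at least $\log2$. In $\mathbb R^D$, the comparison sets are
$$\{(z,z'):\|z'\|^2-\|z\|^2+2\langle x,z-z'\rangle\ge0\}.$$
These are nonnegativity sets of functions in a vector space of dimension $D+1$. Their VC dimension is therefore at most $D+1$ (Devroye et al., 1996, Theorem 13.9), which is the VC dimension of Euclidean balls. So (1) is correct in $\mathbb R^D$. Case (ii) retains minimax optimality up to logarithms under the original hypotheses.

## 4. Density Estimation

Let $\mu$ have density $p$ on $\mathbb R^d$. Let $V_m$ be $n$ times the volume of the ball centered at $x$ that reaches its $k$-th neighbor in split $m$. The truncated estimator of Ryu and Kim (2022, Section 4.2) is
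$$\tilde p_{k,M}(x)=\frac1M\sum_{m=1}^M\frac{k-1}{V_m}\mathbf 1\{V_m<\nu_n\},\qquad \nu_n=\Theta((\log n)^{1+\epsilon}),\quad\epsilon>0.$$

**Theorem 4.** *Fix $k\ge3$ and $\sigma\in(0,2]$. Suppose that, near $x$, the derivatives of $p$ of order $\lceil\sigma\rceil-1$ exist and are Hölder continuous with exponent $\sigma-\lceil\sigma\rceil+1$. Then, as $n\to\infty$,*
$$\mathbb E(\tilde p_{k,M}(x)-p(x))^2=O\bigl((\nu_n/n)^{2\sigma/d}+M^{-1}\bigr).$$

This implies their bound $\tilde O(n^{-2\min\{\sigma/d,1\}}+M^{-1})$.

## 5. Related Work

The closest work is Ryu and Kim (2022), to whom the near-optimality theorems are due. Qiao et al. (2019) and Liu et al. (2021) obtained rates without logarithms for growing $k$. The latter also analyzed the distributed 1-NN classifier in Euclidean space, with a polylogarithmic loss, and counted neighbor configurations across splits, as we do for Theorem 1(b)(i). Optimal rates for the related bagged 1-NN rule with infinitely many resamples are due to Biau et al. (2010) and Samworth (2012).

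Our ingredients are familiar. That averaging over splits reduces variance and preserves bias is the basic principle of divide-and-conquer estimation (Zhang et al., 2015), and Ryu and Kim use it for density estimation. The link between neighbor-ball masses and uniform order statistics is classical (Biau and Devroye, 2015), and Döring et al. (2018) use it for $k$-NN classification rates. Lemma 6 is a leave-one-out form of the fact that the mean $k$-NN estimate is a mixture of ball averages; see Chaudhuri and Dasgupta (2014) and Györfi et al. (2026). The passage from a pointwise exponential bound to fast rates follows Audibert and Tsybakov (2007), and the Markov step in Theorem 2(a) follows Chaudhuri and Dasgupta (2014). The counterexample rests on Shor's (1986) lower bound for up-right matching.

## 6. Concluding Remarks

The plain $(k,M)$-NN rule attains the exact minimax rates for classification and $L_2$ regression, so distance-based selection is not needed for this purpose. For the sup norm, when only the balls are assumed to form a VC class, the correct power of $\log N$ in the stochastic term lies between $3/4$ and $2$. We do not determine it.

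## Appendix A. Key Lemmas

Fix $x\in\operatorname{supp}(\mu)$ and one split $\mathcal D=(X_i,Y_i)_{i\le n}$. Let $r_j$ be the distance from $x$ to its $j$-th neighbor, with $r_{n+1}=\infty$. Put $U_j=\mu(\mathbb B^o(x,r_j))$.

**Lemma 5 (Mass of the neighbor ball).** *For $1\le j\le n+1$, $a>0$, and $q=\lceil a\rceil$,*
$$\mathbb EU_j^a\le\left(\frac{j+q-1}n\right)^a.$$

*Proof.* Draw $q$ fresh points from $\mu$. The probability that all of them fall in $\mathbb B^o(x,r_j)$ is $\mathbb EU_j^q$. This ball contains at most $j-1$ old points. On that event, the fresh points are therefore among the $j+q-1$ nearest of all $n+q$ points, however ties are broken.

If we break these ties uniformly at random, the indices of the $j+q-1$ nearest points form a uniformly random subset of that size. Hence
$$\mathbb EU_j^q\le\left(\frac{j+q-1}{n+q}\right)^q.$$
Jensen's inequality gives $\mathbb EU_j^a\le(\mathbb EU_j^q)^{a/q}$. ∎

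**Lemma 6 (Bias of one split).** *Under Assumption 3, $|\mathbb E\eta_k(x;\mathcal D)-\eta(x)|\le A((k+1)/n)^\alpha=b$.*

*Proof.* If $S$ is the open or the closed ball of radius $r\in[0,\infty]$ about $x$, then
$$\left|\int_S(\eta-\eta(x))\,d\mu\right|\le A\,\mu(S)\,\mu(\mathbb B^o(x,r))^\alpha.\tag{2}$$
For closed balls with $0<r<\infty$, this is Assumption 3. For open balls, including $r=\infty$, take an increasing union of closed balls. For $r=0$, the integral vanishes.

Let $R_i$ be the distance from $x$ to its $k$-th neighbor when $X_i$ is left out, with $R_i=\infty$ if $k=n$. The point $X_i$ is among the $k$ nearest exactly when $X_i\in S_i$, where $S_i$ is the open or the closed ball of radius $R_i$, as the tie rule dictates. Both $S_i$ and $R_i$ depend only on the other points. Conditioning on those points and applying (2) gives
$$\bigl|\mathbb E[(Y_i-\eta(x))\mathbf 1\{X_i\in S_i\}]\bigr|\le A\,\mathbb E\bigl[\mathbf 1\{X_i\in S_i\}\,\mu(\mathbb B^o(x,R_i))^\alpha\bigr].$$
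Exactly $k$ indices satisfy $X_i\in S_i$, and each of them has $R_i=r_{k+1}$. Summing over $i$ and dividing by $k$ yields
$$|\mathbb E\eta_k(x;\mathcal D)-\eta(x)|\le A\,\mathbb EU_{k+1}^\alpha.$$
Now apply Lemma 5 with $q=1$. ∎

## Appendix B. Analyzing the Regression Rule

### B.1 Proof of Theorem 1(a)

**Step 1. Bias term.** Fix $x\in\operatorname{supp}(\mu)$. By Assumption 1, the open ball of radius $C_d^{-1/d}$ about $x$ has full measure. Almost surely, then, $r_k<C_d^{-1/d}$, and so $C_dr_k^d\le U_k$.

Let $\bar\eta(x)$ be the conditional mean of $\eta_{k,M}(x)$ given all the instances. It is the average of $\eta$ over the $kM$ selected points. Convexity, Assumption 2, and Lemma 5 give
$$\mathbb E(\bar\eta(x)-\eta(x))^2\le A^2\,\mathbb Er_k^{2\alpha_H}\le A^2\,\mathbb E(U_k/C_d)^{2\alpha_H/d}\le b_H^2.\tag{3}$$

**Step 2. Variance term.** Given the instances, the $kM$ selected labels are independent, with variances at most $v$. Hence
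$$\mathbb E(\eta_{k,M}(x)-\eta(x))^2\le b_H^2+\frac v{kM}.$$
Integrate over $x$ and apply Jensen's inequality. ∎

This proof works for any tie rule that ignores the labels.

### B.2 Proof of Theorem 1(b)

Shift and rescale the labels to lie in $[0,1]$. By (3), $|\mathbb E\eta_{k,M}(x)-\eta(x)|\le b_H$ for every query. It remains to bound
$$Z=\sup_x|\eta_{k,M}(x)-\mathbb E\eta_{k,M}(x)|.$$
We use two standard facts about i.i.d. variables $S_1,\dots,S_M$ and a class $\mathcal F$ of $[0,1]$-valued functions (Boucheron et al., 2013). Write $Z_{\mathcal F}=\sup_{f\in\mathcal F}|M^{-1}\sum_mf(S_m)-\mathbb Ef(S_1)|$.

- *Bounded differences.* With probability at least $1-\delta$, we have $Z_{\mathcal F}\le\mathbb EZ_{\mathcal F}+\sqrt{\log(1/\delta)/(2M)}$.
- *Symmetrization and the finite maximal inequality.* If, for every sample, the vector $(f(S_m))_{m\le M}$ takes at most $\mathcal N$ values as $f$ varies, then $\mathbb EZ_{\mathcal F}\le2\sqrt{2\log(2\mathcal N)/M}$.

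Take the splits as the variables. By the first fact, it suffices to show that $\mathbb EZ=O(\Lambda/\sqrt M)$.

In case (i), the neighbors of $x$ in all splits are determined by which of the $N^2$ ordered pairs of instances lie in the comparison set of $x$. Sauer's lemma says that a class of VC dimension at most $\mathcal V$ has at most $(m+1)^{\mathcal V}$ traces on $m$ points. The second fact therefore applies with $\mathcal N=(N^2+1)^{\mathcal V}$, which proves (i). The bound on $\mathbb EZ$ in case (ii) is proved in Appendix E.1. ∎

## Appendix C. Analyzing the Classification Rule

We prove Theorem 2.

**Step 1. A fixed query.** Hoeffding's (1963) inequality says that an average of $M$ independent $[0,1]$-valued variables exceeds its mean by at least $t>0$ with probability at most $e^{-2Mt^2}$, and likewise in the other direction.

By Lemma 6, the mean of $\eta_{k,M}(x)$ is within $b$ of $\eta(x)$. If $\Delta(x)>b$, disagreement with $g^*(x)$ thus requires a deviation of at least $\Delta(x)-b$ in one specified direction. Consequently, for every $x\in\operatorname{supp}(\mu)$,
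$$\mathbb P(g_{k,M}(x)\ne g^*(x))\le e^{-2M(\Delta(x)-b)_+^2}.\tag{4}$$

**Step 2. Part (a).** Put $t=b+\sqrt{\log(1/\delta)/M}$. When $\Delta(x)>t$, the bound (4) is at most $\delta^2$. By Fubini's theorem and Markov's inequality,
$$\mu\{g_{k,M}\ne g^*,\ \Delta>t\}\le\delta$$
with probability at least $1-\delta$. The remaining set $\{\Delta\le t\}$ has mass at most $Bt^\beta$.

**Step 3. Part (b).** Let $\xi$ be a standard exponential variable independent of $X$, and put $W=b+\sqrt{\xi/(2M)}$. The right side of (4) equals $\mathbb P(\Delta(x)\le W)$. Since $R(g)-R^*=2\int_{\{g\ne g^*\}}\Delta\,d\mu$, Assumption 4 gives
$$\mathbb ER(g_{k,M})-R^*\le2\,\mathbb E[\Delta(X)\mathbf 1\{\Delta(X)\le W\}]\le2B\,\mathbb EW^{\beta+1}.$$
Two classifiers can disagree only where one of them disagrees with $g^*$, so
$$\mathrm{CIS}_N(g_{k,M})\le2\,\mathbb P(\Delta(X)\le W)\le2B\,\mathbb EW^\beta.$$
Finally, $W\le(b+M^{-1/2})\max\{1,\sqrt\xi\}$, and hence $\mathbb EW^s\le c_s(b+M^{-1/2})^s$ for every $s\ge0$. ∎

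## Appendix D. Analyzing the Density Estimation Rule

We prove Theorem 4. A binomial variable $T$ with mean $\lambda$ satisfies
$$\mathbb P(T<k)\le2^k\,\mathbb E2^{-T}\le2^ke^{-\lambda/2}.\tag{5}$$

Let $\bar p(r)$ be the Lebesgue average of $p$ over $\mathbb B(x,r)$, and let $h$ be the radius of a ball of volume $\nu_n/n$. For large $n$, Taylor's theorem gives $|\bar p(r)-p(x)|=O(h^\sigma)$ uniformly for $0<r\le h$. When $\sigma>1$, this uses the fact that the linear term averages to zero.

Since $\mu$ has a density, $U_k$ is the $k$-th order statistic of $n$ independent uniform variables, with law $\mathrm{Beta}(k,n-k+1)$. Thus $\omega=(k-1)/(nU_k)$ satisfies
$$\mathbb E\omega=1,\qquad\mathbb E\omega^2\le\frac{k-1}{k-2}\le2.$$
The estimate from one split equals $\omega\,\bar p(r_k)\mathbf 1\{r_k<h\}$. Its second moment is $O(1)$, so the average over splits has variance $O(1/M)$. By the Cauchy–Schwarz inequality, the absolute bias is at most
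$$O(h^\sigma)+p(x)\sqrt{2\,\mathbb P(r_k\ge h)}.$$
The second term vanishes if $p(x)=0$. Otherwise, apply (5) with $\lambda=\nu_n\bar p(h)$, which is at least $\nu_np(x)/2$ for large $n$. The second term then decays faster than every power of $n$. ∎

## Appendix E. The Sup Norm When Only Balls Form a VC Class

This appendix is needed only for Theorem 1(b)(ii) and Proposition 3.

### E.1 Proof of Theorem 1(b)(ii)

We use the bracketing maximal inequality (van der Vaart and Wellner, 1996, Theorem 2.14.2). For a finite class $\mathcal F$ of $[0,1]$-valued functions,
$$\mathbb EZ_{\mathcal F}\le\frac C{\sqrt M}\int_0^1\sqrt{1+\log N_{[\,]}(\varepsilon)}\,d\varepsilon,\tag{6}$$
where $C$ is absolute. Here $N_{[\,]}(\varepsilon)$ is the least number of brackets $\{f:f_-\le f\le f_+\}$ with $\mathbb E(f_+-f_-)^2\le\varepsilon^2$ needed to cover $\mathcal F$.

**Step 1. Reduction to a finite pool.** By Jensen's inequality, $\mathbb EZ\le\mathbb E\|\eta_{k,M}-\eta'_{k,M}\|_\infty$, where $\eta'_{k,M}$ uses independent data.

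Draw a pool of $Q=4N^2$ i.i.d. labeled points. Form $2M$ splits, each consisting of $n$ pool indices drawn uniformly with replacement. For such a split $S$, let $f_x(S)$ be its $k$-NN estimate at $x$, with ties broken by pool index. Set $f_x(S)=0$ if $S$ repeats an index.

With probability at least $1/2$, all $2N$ indices are distinct. Conditionally on this event, the splits, each sorted by pool index, form two independent data sets. Removing the conditioning costs a factor of 2, and centering the two averages costs another. So $\mathbb EZ$ is at most four times the average over pools of $\mathbb EZ_{\mathcal F}$, where $\mathcal F=\{f_x\}$ and the pool is held fixed.

**Step 2. Brackets.** Each $x$ orders the pool by distance and then by index. Every initial segment has the form
$$\{j:\rho(x,X_j)<r\}\cup\{j\le i:\rho(x,X_j)\le r\}.$$
The first set is empty or is the trace of a closed ball. By Sauer's lemma, there are $N^{O(\mathcal V)}$ initial segments in total, over all $x$.

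For $\varepsilon\in(0,1]$, put
$$s=\left\lceil\frac{\varepsilon^2Q}{2n}\right\rceil,\qquad\ell=\left\lceil\frac4{\varepsilon^2}\Bigl(k+\log\frac2{\varepsilon^2}\Bigr)\right\rceil.$$
The *record* of $x$ is the list of its initial segments of sizes $\min\{is,Q\}$ for $0\le i\le\ell$. Call the differences of consecutive segments *shells*.

The record determines $f_x(S)$ if $S$ repeats an index, or if some recorded segment contains exactly $k$ points of $S$. For any other split, one of the following holds.

- The last segment contains fewer than $k$ draws. This is impossible if $\ell s\ge Q$. Otherwise it has probability at most $\varepsilon^2/2$, by (5) with $\lambda=n\ell s/Q\ge2(k+\log(2/\varepsilon^2))$.
- The $k$-th and $(k+1)$-th neighbors are distinct indices in one shell. Then some draw shares a shell with, but differs from, the $k$-th nearest of the other draws. This has probability at most $n(s-1)/Q\le\varepsilon^2/2$.

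Each record therefore gives an $\varepsilon$-bracket: use the determined value on the splits of the first kind, and the range $[0,1]$ on the others.

**Step 3. Integration.** For $\varepsilon\ge1/Q$, counting records gives
$$\log N_{[\,]}(\varepsilon)=O(\ell\mathcal V\log N)=O\bigl(\varepsilon^{-2}k\mathcal V(\log N)^2\bigr).$$
For $\varepsilon<1/Q$, use $\log|\mathcal F|\le\log Q!\le Q^2$. The integral in (6) is then $O(\sqrt{k\mathcal V}(\log N)^2)$, uniformly over pools. ∎

### E.2 Proof of Proposition 3

We use the following matching theorem (Shor, 1986; see also Rhee and Talagrand, 1988). Let $P_+$ and $P_-$ be independent samples of $L$ uniform points in the unit square. A point of $P_+$ may be matched only to a point of $P_-$ above it and to its right. With probability tending to one, a maximum matching leaves at least $c_0\sqrt L(\log L)^{3/4}$ points of $P_+$ unmatched, where $c_0>0$ is absolute.

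Reflect the square and apply the deficiency form of Hall's theorem. With probability tending to one, there is then a set $T$, closed under moving up and left, with
$$|P_+\cap T|-|P_-\cap T|\ge c_0\sqrt L(\log L)^{3/4}.\tag{7}$$

**Step 1. A building block.** Choose nondecreasing Lipschitz maps $\phi_1,\phi_2,\ldots:[0,1]\to[0,1]$ that are uniformly dense among the nondecreasing continuous ones. Choose tent functions $\psi_l(x)=(a_l-|x-x_l|)_+$ with disjoint supports in $[0,1]$ and $0<a_l\le1/(1+\operatorname{Lip}\phi_l)$.

Let $G$ be the disjoint union of three copies $K,I,J$ of $[0,1]$, each with its usual metric. For $x\in K$, $s\in I$, and $t\in J$, define
$$\rho(x,s)=2+\frac{x+\sup_l\psi_l(x)\phi_l(s)}2,\qquad\rho(x,t)=2+\frac{x+\sup_l\psi_l(x)\,t}2,\qquad\rho(s,t)=2.$$
These distances lie in $[2,3]$, and they are nondecreasing and 1-Lipschitz in each argument. The range and the Lipschitz property give the triangle inequality. Monotonicity shows that every ball meets each copy in an interval.

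**Step 2. The space.** For $j\ge1$, let $G_j=K_j\sqcup I_j\sqcup J_j$ be $G$ with its distances multiplied by $2^{-j}$. Let $\mathcal X$ be the disjoint union of these blocks, with distance $4\cdot2^{-i}$ between points of $G_i$ and $G_j$ whenever $i<j$. This is a separable metric space. Let $\mu$ be uniform on each of $K_j,I_j,J_j$, giving each mass $2^{-j}/3$. Let $Y$ be a fair sign independent of $X$, so that $\eta\equiv0$.

A ball centered in $G_j$ either lies in $G_j$ or equals $\bigcup_{l\ge i}G_l$ for some $i$. Lay all the copies along a line in order. Every ball is then a union of at most three intervals, so $\mathcal V\le6$.

Moreover,
$$\min\{r/12,1\}\le\mu(\mathbb B^o(x,r))\le\min\{r,1\}.\tag{8}$$
To see this, let $x\in G_j$.

- If $r\le4\cdot2^{-j}$, the copy containing $x$ contributes mass at least $r/12$. The total mass is at most $2r/3$ if $r\le2\cdot2^{-j}$, and at most $2^{-j}\le r/2$ otherwise.
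- If $r>4\cdot2^{-j}$, the mass is $2^{1-i}$, where $i\ge1$ is least with $4\cdot2^{-i}<r$. This mass is less than $r/2$, and it is at least $r/4$ unless it equals 1.

By (8), $\mu(\mathbb B^o(x,r))\le2^5\mu(\mathbb B^o(x,r/2))$, so $\mu$ is doubling with exponent $d=5$. Assumption 1 holds with $C_d=12^{-5}$.

**Step 3. Good splits.** Take $k=1$ and $n=M^3=2^j$. Call a split *good* if it has exactly two points in $G_j$, namely $s\in I_j$ and $t\in J_j$, and their labels differ. Its *type* is the label of $s$. Each type occurs with probability
$$\frac14\cdot\frac{n(n-1)}{(3n)^2}\Bigl(1-\frac1n\Bigr)^{n-2}\ge\frac1{36e}>\frac1{100}.$$
Let $L_+$ and $L_-$ count the good splits of each type, and put $L=\min\{L_+,L_-\}$. Then $L\ge M/100$ with probability tending to one, and $|L_+-L_-|=O_P(\sqrt M)$.

Given the types, the pairs $(s,t)$ are independent and uniform on the square. Let $P_\pm$ consist of the first $L$ pairs of each type, and take $T$ as in (7).

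**Step 4. A bad query.** At the abscissa $s$ of each of these $2L$ pairs, put
$$\phi(s)=\varepsilon+\max\bigl(\{0\}\cup\{t':(s',t')\in(P_+\cup P_-)\setminus T,\ s'\le s\}\bigr).$$
Interpolate linearly and extend by constants. For small $\varepsilon>0$, this is a nondecreasing map into $[0,1]$. The pairs in $T$ lie strictly above its graph, and the other pairs lie strictly below. By density, some $\phi_l$ has the same property.

Query at $x_l\in K_j$. In a good split, the nearest neighbor is $s$ if $t>\phi_l(s)$, and it is $t$ if $t<\phi_l(s)$. The labels returned by our $2L$ splits therefore sum to
$$(2|P_+\cap T|-L)-(2|P_-\cap T|-L)\ge2c_0\sqrt L(\log L)^{3/4}.$$

The other good splits contribute at most $|L_+-L_-|$ in absolute value. The query depends only on the good splits, and flipping all labels in a split does not change whether it is good. Given the good splits, the remaining splits thus return independent fair signs, whose sum is $O_P(\sqrt M)$. Dividing by $M$ proves the proposition. ∎

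## References

J.-Y. Audibert and A. B. Tsybakov. Fast learning rates for plug-in classifiers. *Ann. Statist.*, 35:608–633, 2007.

G. Biau, F. Cérou, and A. Guyader. On the rate of convergence of the bagged nearest neighbor estimate. *J. Mach. Learn. Res.*, 11:687–712, 2010.

G. Biau and L. Devroye. *Lectures on the Nearest Neighbor Method*. Springer, 2015.

S. Boucheron, G. Lugosi, and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.

K. Chaudhuri and S. Dasgupta. Rates of convergence for nearest neighbor classification. *Adv. Neural Inf. Process. Syst.*, 27, 2014.

T. M. Cover and P. E. Hart. Nearest neighbor pattern classification. *IEEE Trans. Inf. Theory*, 13:21–27, 1967.

L. Devroye, L. Györfi, and G. Lugosi. *A Probabilistic Theory of Pattern Recognition*. Springer, 1996.

M. Döring, L. Györfi, and H. Walk. Rate of convergence of $k$-nearest-neighbor classification rule. *J. Mach. Learn. Res.*, 18(227):1–16, 2018.

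L. Györfi, V. G. Pestov, H. Walk, and R. Weiss. On $k$-nearest-neighbor regression in metric spaces. arXiv:2610.41896, 2026.

W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Am. Statist. Assoc.*, 58:13–30, 1963.

R. Liu, G. Xu, and Z. Shang. Distributed adaptive nearest neighbor classifier: Algorithm and theory. arXiv:2105.09788, 2021.

X. Qiao, J. Duan, and G. Cheng. Rates of convergence for large-scale nearest neighbor classification. *Adv. Neural Inf. Process. Syst.*, 32, 2019.

W. T. Rhee and M. Talagrand. Exact bounds for the stochastic upward matching problem. *Trans. Amer. Math. Soc.*, 307:109–125, 1988.

J. J. Ryu and Y.-H. Kim. Minimax optimal algorithms with fixed-$k$-nearest neighbors. arXiv:2202.02464, 2022. Section numbers refer to the 2024 revision.

R. J. Samworth. Optimal weighted nearest neighbour classifiers. *Ann. Statist.*, 40:2733–2763, 2012.

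P. W. Shor. The average-case analysis of some on-line algorithms for bin packing. *Combinatorica*, 6:179–200, 1986.

W. W. Sun, X. Qiao, and G. Cheng. Stabilized nearest neighbor classifier and its statistical properties. *J. Am. Statist. Assoc.*, 111:1254–1265, 2016.

A. W. van der Vaart and J. A. Wellner. *Weak Convergence and Empirical Processes*. Springer, 1996.

Y. Zhang, J. Duchi, and M. Wainwright. Divide and conquer kernel ridge regression: A distributed algorithm with minimax optimal rates. *J. Mach. Learn. Res.*, 16:3299–3340, 2015.
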